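\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The second term for compressed plates]{On the second term in the asymptotics of clamped plates under large compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the second term in the expansion of the eigenvalues of $\Delta^2+\alpha\Delta$, with clamped boundary conditions, as $\alpha\to+\infty$. It equals $2\pi^2\alpha/L^2$ whenever the longest segments in the domain and in its closure have the same length $L$, and for smooth convex domains we obtain the optimal remainder. In the plane we determine the second term for every Lipschitz domain, by means of a variational problem for the free Schr\"odinger equation. We then show that the geometric formula fails for some analytic planar domains, and that in higher dimensions a smooth domain need not have a second term at all.
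\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open set $\Omega\subset\R^N$, $N\ge2$, and a real number $\alpha$, consider the problem
\begin{equation}\label{plate}
\left\{\begin{array}{ll}
\Delta^2u+\alpha\Delta u=\lambda u, & \text{in }\Omega,\\[1mm]
u=\dfrac{\partial u}{\partial\nu}=0, & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
which for positive $\alpha$ describes the vibrations of a compressed clamped plate. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues, with $\lambda_k=\lambda_k(\Omega,\alpha)$.

The regime $\alpha\to-\infty$ is a singular perturbation of the Dirichlet Laplacian and was treated by Frank~\cite{frank}. For $\alpha\to+\infty$, the leading term of $\lambda_1$ follows from the work of Kawohl, Levine and Velte~\cite{klv}. Antunes, Buoso and Freitas~\cite[Theorem 1.1]{abf} then proved that
\begin{equation}\label{known}
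\lambda_k=-\frac{\alpha^2}{4}+\so(\alpha^2),\qquad \lambda_1=-\frac{\alpha^2}{4}+\bo(\alpha).
\end{equation}
They found the second term $\pi^2\alpha/(2R^2)$ for the first eigenvalue of a ball of radius $R$, and treated other domains by comparison with inscribed and circumscribed balls. Robin conditions were later studied in~\cite{bk}, and the planar bound $\lambda_1+\alpha^2/4\ge4\pi^2/(3|\Omega|^2)$ is contained in~\cite[Lemma 2.3]{cd}. As far as we know, the coefficient of $\alpha$ has not been established for any domain other than a ball.

Our aim is to identify this coefficient, and to decide when it exists. For $A\subset\R^N$, let $L(A)$ be the supremum of the lengths of the straight segments contained in $A$.

\begin{theorem}[Second term for the $k^{\rm th}$ eigenvalue]\label{main}
For every bounded open set $\Omega\subset\R^N$ and every $k\ge1$,
\begin{equation}\label{sandwich}
\frac{2\pi^2}{L(\cl)^2}\le\liminf_{\alpha\to+\infty}\frac{\lambda_k+\alpha^2/4}{\alpha}\le\limsup_{\alpha\to+\infty}\frac{\lambda_k+\alpha^2/4}{\alpha}\le\frac{2\pi^2}{L(\Omega)^2}.
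\end{equation}
In particular, if $L(\Omega)=L(\cl)$, then
\begin{equation}\label{geometric}
\lambda_k(\Omega,\alpha)=-\frac{\alpha^2}{4}+\frac{2\pi^2}{L(\Omega)^2}\,\alpha+\so(\alpha).
\end{equation}
If $\Omega$ is convex and of class $C^2$, the remainder in~\eqref{geometric} is $\bo(\sqrt\alpha)$.
\end{theorem}

The order $\sqrt\alpha$ cannot be lowered in general, see Remark~\ref{sharp}. The condition $L(\Omega)=L(\cl)$ holds for all convex domains, where both numbers equal the diameter, and it is generic in the sense of Remark~\ref{generic}. By the isodiametric inequality, any convex domain which is not a ball therefore has a smaller $\lambda_k$ than the ball of equal volume once $\alpha$ is large. This agrees with the numerical observation in~\cite{abf} that the disk ceases to minimize $\lambda_1$.

It is natural to expect~\eqref{geometric} to hold for all smooth domains. The remaining case is that of a long segment of $\cl$ which touches the boundary in such a way that it cannot be moved into $\Omega$. In the plane we settle this case completely.

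\begin{theorem}[Second term for planar domains]\label{planar}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Then, for every $k\ge1$,
\[
\lambda_k(\Omega,\alpha)=-\frac{\alpha^2}{4}+2\mu_k(\Omega)\,\alpha+\so(\alpha)\quad\text{as }\alpha\to+\infty,
\]
where $\mu_k(\Omega)$ is the min-max value defined in~\eqref{mu}. Moreover, $\mu_k(\Omega)\to\pi^2/L(\Omega)^2$ as $k\to\infty$, and $\mu_1(\Omega)=\pi^2/L(\cl)^2$ if and only if $L(\Omega)=L(\cl)$.
\end{theorem}

The expectation above turns out to be false in every dimension, and Theorem~\ref{planar} has no analogue for $N\ge3$.

\begin{theorem}[Failure of the geometric formula]\label{counter}\
\begin{itemize}
\item[i.] There is a simply connected planar domain with real-analytic boundary for which
\[
\frac{\pi^2}{L(\cl)^2}<\mu_1(\Omega)<\frac{\pi^2}{L(\Omega)^2}.
\]
In particular, the coefficient of $\alpha$ depends on $k$ for this domain.
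\item[ii.] For each $N\ge3$ there is a bounded $C^\infty$ domain in $\R^N$ such that, for every $k$, the quotient $(\lambda_k+\alpha^2/4)/\alpha$ has no limit as $\alpha\to+\infty$.
\end{itemize}
\end{theorem}

Several ideas in the proofs come from other settings. The reduction of a sharp Helmholtz estimate to a one-dimensional inequality along the longest ray is due to Galkowski, Spence and Wunsch~\cite{gsw}. Their bound for the outgoing resolvent yields a lower bound of the right order in~\eqref{sandwich}, but with a smaller constant. We use a wave packet transform (cf.~\cite{cf}) instead of their defect measures, since we need to work at the diffraction scale. Modulated plane waves are standard trial functions, see e.g.\ \cite{cd}. The operator behind $\mu_k$ is the one in the envelope equation for convection rolls~\cite{nw,segel}, where a shift of the threshold by the inverse square of the size of the container is also familiar~\cite{chen}. The proof of Theorem~\ref{planar} follows the concentration-compactness pattern~\cite{lions}. Finally, the mechanism in Theorem~\ref{counter} is a form of quantum backflow~\cite{bm,goussev}.

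We prove~\eqref{sandwich} in Section~\ref{sec:statement}, and Theorems~\ref{planar} and~\ref{counter} in Sections~\ref{sec:schr} and~\ref{sec:counter}. The remainder for convex domains is obtained in Section~\ref{sec:convex}.

\section{Statement of the problem}\label{sec:statement}

Problem~\eqref{plate} is understood weakly in $H^2_0(\Omega)$. Functions are complex-valued and extended by zero, and $\|\cdot\|$ is the $L^2$ norm. For $\alpha>0$ put
\[
h=\sqrt{2/\alpha},\qquad P_h=\frac h2\Delta+\frac1{2h}.
\]
Since $2\alpha\|P_hu\|^2=\|\Delta u\|^2-\alpha\|\nabla u\|^2+\frac{\alpha^2}4\|u\|^2$, the min-max principle gives
\begin{equation}\label{mk}
\lambda_k=-\frac{\alpha^2}4+2\alpha\,m_k,\qquad
m_k=m_k(\Omega,h)=\min_{\substack{V\subset H^2_0(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{\|P_hu\|^2}{\|u\|^2}.
\end{equation}
We thus have to study $m_k$ as $h\to0$. We shall often use the identity
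\begin{equation}\label{conj}
e^{-i\xi\cdot p/h}P_h\big(e^{i\xi\cdot p/h}w\big)=i\xi\cdot\nabla w+\frac{1-|\xi|^2}{2h}\,w+\frac h2\Delta w,\qquad \xi\in\R^N,
\end{equation}
where $w$ is a function of $p\in\R^N$.

Fix a real radial function $g\in C_c^\infty(B_1)$ with $\|g\|=1$, and let $g_\rho=\rho^{-N/2}g(\cdot/\rho)$. The wave packet transform of $u$ is
\[
W(p,\xi)=(2\pi h)^{-N/2}\int g_\rho(q-p)e^{-i\xi\cdot q/h}u(q)\,dq.
\]
By Plancherel's theorem its norm in $L^2(\R^{2N})$ is $\|u\|$. If $g_\rho$ is replaced by another window $\tilde g$, the norm becomes $\|\tilde g\|\|u\|$.

Let $\Omega^\rho=\{p:\dist(p,\Omega)<\rho\}$. For $\ell>0$, let $\G=\G(\rho,\ell)$ be the set of pairs $(p,\xi)$ with $p\in\Omega^\rho$ and $\xi\ne0$ such that the component of $(p+\R\xi)\cap\Omega^\rho$ containing $p$ is longer than $\ell$.

\begin{lemma}\label{packet}
Let $0<h\le\rho\le1$, and let $u\in H_0^2(\Omega)$ satisfy $\|u\|=1$ and $\|P_hu\|\le M$. Then
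\begin{equation}\label{packeteq}
\|(|\xi|-1)W\|\le C\frac h\rho,\qquad
\frac\pi\ell\,\|W\|_{L^2(\R^{2N}\setminus\G)}\le\|P_hu\|+C\frac{h}{\rho^2},
\end{equation}
where $C$ depends only on $N$, $M$ and $\ell$.
\end{lemma}

\begin{proof}
We have $h^2\|\nabla u\|^2=1-2h\langle P_hu,u\rangle\le1+2M$. For fixed $p$, multiplying $W$ by $1-|\xi|^2$ amounts to replacing $g_\rho(\cdot-p)u$ by
\[
2h\,g_\rho(\cdot-p)P_hu+2h^2\nabla g_\rho(\cdot-p)\cdot\nabla u+h^2u\,\Delta g_\rho(\cdot-p).
\]
Hence $\|(1-|\xi|^2)W\|\le Ch/\rho$, which implies the first estimate.

For fixed $\xi$, the map $u\mapsto e^{i\xi\cdot p/h}W(p,\xi)$ is a convolution, so it commutes with $P_h$. As $\|\Delta_pW\|=\rho^{-2}\|\Delta g\|$, identity~\eqref{conj} gives
\[
\Big\|i\xi\cdot\nabla_pW+\frac{1-|\xi|^2}{2h}W\Big\|\le\|P_hu\|+C\frac h{\rho^2}.
\]
The function $W(\cdot,\xi)$ belongs to $C_c^\infty(\Omega^\rho)$. Consider a chord of $\Omega^\rho$ parallel to $\xi$, of length at most $\ell$ and with arc length $t$. On this chord the expression on the left has modulus $|\xi||\partial_t(e^{-ict}W)|$ for a real constant $c$. By Wirtinger's inequality, its $L^2$ norm on the chord is at least $\pi|\xi|/\ell$ times that of $W$. We integrate over all such chords and over $\xi$, and use the first estimate to replace $|\xi|$ by $1$.
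\end{proof}

\begin{proof}[Proof of~\eqref{sandwich}]
If $\ell<L(\Omega)$ then, in suitable coordinates $(x,y)\in\R\times\R^{N-1}$, the set $\Omega$ contains a cylinder $(0,\ell)\times B$. Take $u=e^{ix/h}\varphi(x)\psi(y)$, with $\varphi\in C_c^\infty(0,\ell)$ fixed and $\psi$ in a $k$-dimensional subspace of $C_c^\infty(B)$. By~\eqref{conj}, $\limsup m_k\le\|\varphi'\|^2/\|\varphi\|^2$. The infimum of this quotient is $\pi^2/\ell^2$, and so $\limsup m_k\le\pi^2/L(\Omega)^2$.

Now fix $\rho$ and apply Lemma~\ref{packet} to a first eigenfunction, with $\ell=L(\Omega^\rho)$. Then $\G$ is empty, and $\liminf m_1\ge\pi^2/L(\Omega^\rho)^2$. By compactness, $L(\Omega^\rho)\to L(\cl)$ as $\rho\to0$. The result follows from~\eqref{mk}.
\end{proof}

\begin{remark}\label{generic}
The closure of $\Omega^\rho$ is contained in $\Omega^{\rho'}$ for $\rho<\rho'$. The open intervals $\big(L(\Omega^\rho),L(\overline{\Omega^\rho})\big)$ are thus pairwise disjoint. So, whatever the set $\Omega$, formula~\eqref{geometric} holds on $\Omega^\rho$ for all but countably many $\rho>0$.
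\end{remark}

\section{Connection to the Schr\"odinger equation}\label{sec:schr}

Throughout this section $\Omega\subset\R^2$ is a bounded Lipschitz domain and $L=L(\Omega)$. For each oriented line $\Lambda$ we fix Cartesian coordinates $(x,y)$ in which $\Lambda$ is the $x$-axis.

\subsection{Segments touching the boundary}
Let $S=\overline I\times\{0\}\subset\cl$, where $I$ is an open interval, and suppose that $x_0\in I$ and $(x_0,0)\in\partial\Omega$. This point has arbitrarily small neighbourhoods $O$ for which $O\setminus\cl$ is connected and dense in $O\setminus\Omega$. Since $O\setminus\cl$ does not meet the axis, it lies on one side of it. We write $x_0\in K_\pm$ if it lies in $\{\pm y>0\}$. In that case
\begin{equation}\label{side}
O\cap\{\pm y<0\}\subset\Omega.
\end{equation}
The \emph{contact sets} $K_+$ and $K_-$ are disjoint and relatively open in their union, so both are closed in $I$. By the exterior cone condition, for $x_0\in K_\pm$ there are $c\in\R$ and $c',t_0>0$ such that
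\begin{equation}\label{cone}
\dist\big((x_0+ct,t),\Omega\big)\ge c'|t|\qquad\text{for }0\le\pm t\le t_0 .
\end{equation}

\begin{lemma}\label{geom}\
\begin{itemize}
\item[i.] If $S\subset\cl$ is longer than $L$, there are $x_1<x_2<x_3$ such that $x_1$ and $x_3$ belong to one of the sets $K_\pm$ and $x_2$ belongs to the other.
\item[ii.] For each $\ell>L$ there are a finite set $\mathcal L$ of lines and $C>0$ such that, for all small $\rho$, every closed segment of length $\ell$ in $\Omega^\rho$ lies within distance $C\rho$ of a line of $\mathcal L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J\subset I$ be a compact interval with $|J|>L$. If there is no such triple, the convex hulls of $K_+\cap J$ and $K_-\cap J$ are disjoint. Some affine function $l$ is then negative on $K_+\cap J$ and positive on $K_-\cap J$. By~\eqref{side} and compactness, the graph of $\varepsilon l$ over $J$ lies in $\Omega$ for small $\varepsilon>0$. This contradicts $|J|>L$ and proves i.

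Let now $S\subset\cl$ have length $\ell$, with, say, $x_1,x_3\in K_+$ and $x_2\in K_-$. Let $S'\subset\Omega^\rho$ be a segment sufficiently close to $S$. It crosses the three lines $t\mapsto(x_j+c_jt,t)$ from~\eqref{cone} at small heights $t_j$, and~\eqref{cone} gives $t_1,t_3\le C\rho$ and $t_2\ge-C\rho$. Moreover, $t_2=\theta t_1+(1-\theta)t_3$ with $\theta\in(0,1)$ bounded away from $0$ and $1$. Hence all $t_j$ are $\bo(\rho)$, and $S'$ lies within $C_S\rho$ of the line of $S$.

The segments of length $\ell$ in $\cl$ form a compact set, which is covered by finitely many of the neighbourhoods just described. For small $\rho$ these neighbourhoods contain all segments of length $\ell$ in $\Omega^\rho$. This proves ii.
\end{proof}

\subsection{The limit problem}
Define
\[
T=i\partial_x+\tfrac12\partial_y^2,\qquad T_h=T+\tfrac h2\partial_x^2,\qquad
E_h^\Lambda a(x,y)=h^{-1/4}e^{ix/h}a(x,y/\sqrt h).
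\]
The operator $E_h^\Lambda$ is unitary on $L^2(\R^2)$, and $P_hE_h^\Lambda=E_h^\Lambda T_h$ by~\eqref{conj}.

Let $U(x)=\exp(\frac{ix}2\partial_y^2)$ be the free Schr\"odinger group. Writing $a(x,\cdot)=U(x)b(x)$, we have $Ta=iU(x)b'(x)$. Thus $a$ and $Ta$ belong to $L^2(\R^2)$ if and only if $b\in H^1(\R;L^2(\R))$. In that case $x\mapsto a(x,\cdot)$ is continuous with values in $L^2(\R)$.

Let $\Sigma$ be the set of oriented maximal segments of $\cl$ of positive length. For $S=\overline I\times\{0\}\in\Sigma$, let $\V_S$ be the space of all $a\in L^2(\R^2)$ with $Ta\in L^2(\R^2)$ such that
\[
a(x,\cdot)=0\ \text{ for }x\notin I,\qquad a(x,\cdot)=0\ \text{ on }\{\pm y>0\}\ \text{ for }x\in K_\pm .
\]
Let $\V$ be the algebraic direct sum of the spaces $\V_S$, $S\in\Sigma$, and set
\begin{equation}\label{mu}
\mu_k(\Omega)=\inf_{\substack{V\subset\V\\ \dim V=k}}\ \max_{0\ne a\in V}\frac{\sum_S\|Ta_S\|^2}{\sum_S\|a_S\|^2}.
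\end{equation}
If $(x_0,x_0+\ell)\times\{0\}\subset\Omega$, we may take $b=\sin(\pi(x-x_0)/\ell)\phi$ on this interval and $b=0$ elsewhere, with any $\phi\in L^2(\R)$. Therefore
\begin{equation}\label{muclassical}
\mu_k(\Omega)\le\pi^2/L^2\quad\text{for all }k.
\end{equation}

The space $\V_S$ corresponds to the slit strip
\[
\Omega_S=(I\times\R)\setminus\big((K_+\times[0,\infty))\cup(K_-\times(-\infty,0])\big)
\]
in the following sense.

\begin{lemma}\label{density}
$C_c^\infty(\Omega_S)$ is dense in $\V_S$ for the norm $\|a\|+\|Ta\|$.
\end{lemma}

\begin{proof}
We have $b\in H_0^1(I;L^2(\R))$. After a cut-off and a partition of unity in $x$ we may assume that $a$ is supported in $J\times\R$, where $J\subset I$ is a compact interval missing one of the contact sets, say $K_-$.

Convolve $a$ in $y$ with a mollifier supported in $(-2\delta,-\delta)$. This commutes with $U(x)$ and changes $a$ arbitrarily little for small $\delta$. We may therefore assume that $a\in Y=H^1(\R_x;H^2(\R_y))$, and that $a(x,y)=0$ for $x\in K_+$ and $y>-\delta$. The norm of $Y$ dominates $\|a\|+\|Ta\|$.

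Let $\chi(y)$ be smooth, equal to $0$ for $y\le-\delta$ and to $1$ for $y\ge-\delta/2$. Then $(1-\chi)a$ is supported in $J\times(-\infty,-\delta/2]\subset\Omega_S$. The function $\chi a$ vanishes for $x$ outside the open set $J^\circ\setminus K_+$, so it is an $H_0^1$ function of $x$ on each component of that set. It is thus a limit in $Y$ of functions whose support in $x$ is a compact subset of $J^\circ\setminus K_+$. It remains to truncate both parts at large $|y|$ and to mollify.
\end{proof}

\subsection{Convergence of the eigenvalues}
In the next two lemmas $h=h_n\to0$, and $u_n\in H_0^2(\Omega)$ satisfies $\|u_n\|=1$ and $\sup_n\|P_hu_n\|<\infty$. The weak limit of $(E_h^\Lambda)^{-1}u_n$ in $L^2(\R^2)$, when it exists, is called the \emph{profile} of $(u_n)$ along $\Lambda$.

\begin{lemma}\label{profile}
Let $a$ be the profile along $\Lambda$. Then $Ta$ is the weak limit of $(E_h^\Lambda)^{-1}P_hu_n$, and $a=\sum_Sa_S$, where $S$ runs over the elements of $\Sigma$ on $\Lambda$ and $a_S=a\,\mathbf 1_{I\times\R}\in\V_S$.
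\end{lemma}

\begin{proof}
Let $a_n=(E_h^\Lambda)^{-1}u_n$. The sequence $T_ha_n=(E_h^\Lambda)^{-1}P_hu_n$ is bounded in $L^2$ and converges to $Ta$ in distributions, hence weakly.

Clearly $a(x,\cdot)=0$ if $(x,0)\notin\cl$. By continuity, the same is true for every $x$ outside the interior of $\{x:(x,0)\in\cl\}$. The components of this interior are the intervals $I$. This gives the decomposition, with $Ta_S\in L^2$.

Let $x_0\in K_+$, let $c$ be as in~\eqref{cone}, and take $\phi\in C_c^\infty(\R\times(0,\infty))$. For small $h$, the support of $E_h^\Lambda\phi$ meets the line $x=x_0+cy$ only outside $\cl$. Green's formula on the half-plane $x<x_0+cy$ then has no boundary terms, and after rescaling it reads
\[
\int_{\{x<x_0+c\sqrt h\,y\}}\big(T_ha_n\,\overline\phi-a_n\,\overline{T_h\phi}\big)=0 .
\]
Passing to the limit,
\[
0=\int_{\{x<x_0\}}\big(Ta\,\overline\phi-a\,\overline{T\phi}\big)=i\int_\R a(x_0,y)\overline{\phi(x_0,y)}\,dy .
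\]
So $a(x_0,\cdot)=0$ on $\{y>0\}$. The case of $K_-$ is symmetric.
\end{proof}

\begin{lemma}\label{vanishing}
Let $\ell>L$ and let $\mathcal L$ be as in Lemma~\ref{geom}. If the profiles of $(u_n)$ along all lines of $\mathcal L$, with both orientations, are zero, then $\liminf\|P_hu_n\|\ge\pi/\ell$.
\end{lemma}

\begin{proof}
Fix $\Lambda\in\mathcal L$ and put $v_n(x,y)=h^{1/4}u_n(x,\sqrt h\,y)$. The hypothesis says that $e^{\pm ix/h}v_n\rightharpoonup0$. We first claim that, for every $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{strong}
A_n[\phi](x):=\int_\R v_n(x,t)\phi(t)\,dt\longrightarrow0\quad\text{strongly in }L^2(\R).
\end{equation}
The functions $A_n=A_n[\phi]$ are bounded in $L^2$ and supported in a fixed bounded interval. Furthermore,
\[
\Big(\frac h2\partial_x^2+\frac1{2h}\Big)A_n=\int h^{1/4}(P_hu_n)(x,\sqrt h\,t)\phi(t)\,dt-\frac12A_n[\phi'']
\]
is bounded in $L^2$. Since $|1-h^2s^2|/h\ge\big||s|-1/h\big|$, the integral of $|\widehat{A_n}(s)|^2$ over $\big||s|-1/h\big|>r$ is $\bo(r^{-2})$, uniformly in $n$. On the other hand, the weak convergence shows that $\widehat{A_n}(\pm1/h+s)\to0$ boundedly, for each fixed $s$. This proves~\eqref{strong}.

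Let $W_n$ be the wave packet transform of $u_n$ with $\rho=R\sqrt h$, where $R$ is fixed. As $g$ is radial, $|W_n|$ may be computed in the coordinates of $\Lambda$. Write $p=(x,y)$ and $\xi=(\xi_1,\xi_2)$. Plancherel's theorem in $\xi_1$ and a change of variables give, for any $B>0$,
\[
\int_{|y|,|\xi_2|\le B\sqrt h}|W_n|^2\,dp\,d\xi=\frac1{2\pi R}\int_{-1}^1\int_{-B}^B\int_{-B}^B\big\|A_n[\phi_{s,y',\xi'}]\big\|^2\,dy'\,d\xi'\,ds,
\]
where $\phi_{s,y',\xi'}(t)=g\big(s,(t-y')/R\big)e^{-i\xi't}$. The right-hand side tends to zero by~\eqref{strong} and dominated convergence.

If $(p,\xi)\in\G(\rho,\ell)$, then $p$ lies on a closed segment of length $\ell$ in $\Omega^\rho$ parallel to $\xi$. By Lemma~\ref{geom}, $|y|\le C\rho$ and $|\xi_2|\le C\rho|\xi|$ in the coordinates of some $\Lambda\in\mathcal L$. The region $|\xi|>2$ is negligible by~\eqref{packeteq}. Hence $\|W_n\|_{L^2(\G)}\to0$, and~\eqref{packeteq} yields
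\[
\pi/\ell\le\liminf\|P_hu_n\|+CR^{-2},
\]
with $C$ independent of $R$. We conclude by letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
By~\eqref{mk}, the expansion is equivalent to $m_k(\Omega,h)\to\mu_k(\Omega)$.

\emph{Upper bound.} By Lemma~\ref{density}, we may restrict~\eqref{mu} to spaces $V$ whose elements have components $a_S\in C_c^\infty(\Omega_S)$. Write $E_h^S$ for $E_h^\Lambda$ when $S$ lies on $\Lambda$. By~\eqref{side} and the compactness of the supports, $u_h=\sum_SE_h^Sa_S$ belongs to $C_c^\infty(\Omega)$ for small $h$.

Different terms of this sum, and of $P_hu_h=\sum_SE_h^ST_ha_S$, are asymptotically orthogonal. Indeed, for segments on different lines the supports overlap in a set of area $\bo(h)$, while the functions are $\bo(h^{-1/4})$. For different segments on one line the supports are disjoint. For the two orientations of one segment, the Riemann--Lebesgue lemma applies. So $\|u_h\|^2\to\sum\|a_S\|^2$ and $\|P_hu_h\|^2\to\sum\|Ta_S\|^2$, uniformly on bounded subsets of $V$. Hence $\limsup m_k\le\mu_k$.

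\emph{Lower bound.} Choose $h_n\to0$ such that $m_j(\Omega,h_n)\to\overline m_j$ for $j\le k$ and $\overline m_k=\liminf_{h\to0}m_k$. In view of~\eqref{muclassical} we may assume that $\overline m_k<\pi^2/\ell^2$ for some $\ell>L$. Let $u_n^1,\dots,u_n^k$ be corresponding orthonormal eigenfunctions. Along a subsequence they have profiles along all lines of $\mathcal L$, with both orientations. Let $a^j_S\in\V_S$ be the pieces of these profiles given by Lemma~\ref{profile}.

By Lemma~\ref{vanishing}, every nontrivial combination $\sum c_ju_n^j$ has a nonzero profile. We can therefore select finitely many segments $S$ such that the vectors $a^j=(a_S^j)_S\in\V$, $j=1,\dots,k$, are linearly independent. Test the equation for $u_n^j$ with $E_h^S\phi$, where $\phi\in C_c^\infty(\Omega_S)$, and let $n\to\infty$. We obtain
\begin{equation}\label{limiteq}
\langle Ta_S^j,T\phi\rangle=\overline m_j\langle a_S^j,\phi\rangle ,
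\end{equation}
and by Lemma~\ref{density} this holds for all $\phi\in\V_S$. Thus the $a^j$ are independent eigenvectors with eigenvalues at most $\overline m_k$. The quotient in~\eqref{mu} is at most $\overline m_k$ on their span, and $\mu_k\le\overline m_k$.

\emph{The limit $k\to\infty$.} Suppose that $\sup_k\mu_k<m<\pi^2/\ell^2$ for some $\ell>L$. Let $\Lambda_1,\dots,\Lambda_r$ be the lines of $\mathcal L$ with both orientations, and let $(\phi_j)$ be an orthonormal basis of $L^2(\R^2)$. Choose $h_n\to0$ with $m_{rn+1}(\Omega,h_n)<m$. The span of the first $rn+1$ eigenfunctions contains a unit vector $u_n$ orthogonal to $E_{h_n}^{\Lambda_i}\phi_j$ for all $i\le r$ and $j\le n$. All profiles of $(u_n)$ along the $\Lambda_i$ vanish, and $\|P_{h_n}u_n\|^2<m$. This contradicts Lemma~\ref{vanishing}.

\emph{The case of equality.} If $L=L(\cl)$, then $\mu_1=\pi^2/L(\cl)^2$ by~\eqref{sandwich}. Suppose instead that $L<L(\cl)$ and $\mu_1=\pi^2/L(\cl)^2$. By~\eqref{limiteq} there are $S$ and $0\ne a\in\V_S$ with $\|Ta\|^2=\mu_1\|a\|^2$. Wirtinger's inequality and its equality case show that $|S|=L(\cl)$, and that $a(x,\cdot)=s(x)U(x)\phi$ with a scalar function $s$ which is positive on $I$.

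By Lemma~\ref{geom} there are two contact points $x_1\ne x_2$. Put $\psi=U(x_1)\phi$ and $t=x_2-x_1$. Then both $\psi$ and
\begin{equation}\label{kernel}
U(t)\psi(y)=(2\pi it)^{-1/2}e^{iy^2/(2t)}\int e^{-iyw/t}e^{iw^2/(2t)}\psi(w)\,dw
\end{equation}
vanish on a half-line. However, the Fourier transform of a nonzero $L^2$ function supported in a half-line is the boundary value of a Hardy space function, and so it is nonzero almost everywhere~\cite[Chapter 11]{duren}. Hence $\phi=0$, a contradiction.
\end{proof}

\section{Domains with a non-geometric second term}\label{sec:counter}

\subsection{A planar example}
For $0<\delta<1$ put $\tau=1-\delta$. Denote by $\mu(\delta)$ the infimum of $\|Ta\|^2/\|a\|^2$ over the space $\V_S$ determined by
\begin{equation}\label{triple}
I=(-1,1),\qquad K_+=\{-\tau,\tau\},\qquad K_-=\{0\}.
\end{equation}
A straight ray cannot pass all three slits, and so it travels at most a distance $2-\delta$ in the $x$ direction. Waves do strictly better.

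\begin{lemma}\label{backflow}
For all small $\delta>0$ we have $\mu(\delta)<\pi^2/(2-\delta)^2$.
\end{lemma}

\begin{proof}
Consider the projections $Q_x=U(-x)\mathbf 1_{\{y>0\}}U(x)$. For real $\phi\in C_c^\infty(0,\infty)$ we have $U(-1)\phi=\overline{U(1)\phi}$, and~\eqref{kernel} gives
\[
\|Q_1\phi\|^2+\|Q_{-1}\phi\|^2=\|\phi\|^2+\frac1\pi\iint\frac{\sin\big((w^2-w'^2)/2\big)}{w-w'}\,\phi(w)\phi(w')\,dw\,dw'.
\]
This kernel, familiar from~\cite{bm}, is continuous and equals $w$ on the diagonal. For the measure with mass $2$ at $w=0$ and mass $-1$ at $w=1$, the double integral is $1-4\sin\frac12<0$. Approximating this measure, we find $\phi\in C_c^\infty(0,\infty)$ with $\|\phi\|=1$ for which
\[
\beta(x):=\|Q_x\phi\|^2+\|Q_{-x}\phi\|^2\quad\text{satisfies}\quad\beta(1)<1.
\]

Let $s(x)=\cos(\pi x/2)$. Let $\chi$ be the continuous function which vanishes outside $(0,1)$, equals $1$ at $\tau$, and is affine on $[0,\tau]$ and on $[\tau,1]$. For $|x|\le1$ set
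\[
b(x)=s(x)\phi-s(\tau)\big(\chi(x)Q_\tau\phi+\chi(-x)Q_{-\tau}\phi\big).
\]
Then $b(\pm1)=0$, $b(0)=\phi$ and $Q_{\pm\tau}b(\pm\tau)=0$, so that $U(x)b(x)$ defines an element of $\V_S$. The function $s\phi$ lies in the kernel of the form $\|b'\|^2-\frac{\pi^2}4\|b\|^2$ on $H_0^1(I;L^2(\R))$. Therefore
\[
\|b'\|^2-\frac{\pi^2}4\|b\|^2\le s(\tau)^2\|\chi'\|^2\beta(\tau)\le\frac{\pi^2\delta^2}4\cdot\frac{\beta(\tau)}{\tau\delta}.
\]
Since $\|b\|^2=1+\bo(\delta)$ and $\beta$ is continuous, $\mu(\delta)\le\frac{\pi^2}4\big(1+\beta(1)\delta+\so(\delta)\big)$. As $\pi^2/(2-\delta)^2\ge\frac{\pi^2}4(1+\delta)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}\,i]
Fix $\delta$ as in Lemma~\ref{backflow}. For $\eta>0$, let $\Omega$ be the domain bounded by the regular analytic Jordan curve
\begin{equation}\label{curve}
t\mapsto\big(\cos t,\eta F(t)\big),\qquad F(t)=\sin t\,(1+\sin t)\big(\sin t-\sqrt{1-\tau^2}\big)^2 .
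\end{equation}
It has the form $\{|x|<1,\ g_-(x)<y<g_+(x)\}$ with $g_-\le0\le g_+$. In $(-1,1)$, the function $g_+$ vanishes only at $\pm\tau$ and $g_-$ only at $0$. So $[-1,1]\times\{0\}$ is a maximal segment with contact sets~\eqref{triple}, and $\mu_1(\Omega)\le\mu(\delta)$ for every $\eta$.

A segment in $\Omega$ whose projection on the $x$-axis contained $[-\tau,\tau]$ would have negative height at $\pm\tau$ and positive height at $0$, which is impossible. Hence $L(\Omega)\le2-\delta+\bo(\eta)$. For small $\eta$ we obtain $\mu_1(\Omega)<\pi^2/L(\Omega)^2$ and $L(\Omega)<2\le L(\cl)$. The remaining assertions follow from~\eqref{sandwich} and Theorem~\ref{planar}.
\end{proof}

\subsection{Higher dimensions}
We write points of $\R^N$ as $(x,y,z)$ with $z\in\R^{N-2}$, and compare $\Omega\subset\R^N$ with a bounded planar Lipschitz domain $\omega$. Suppose first that $\omega\times B\subset\Omega$ for some ball $B$. We have $P_h(u\psi)=\psi P_hu+\frac h2u\Delta\psi$ for $u=u(x,y)$ and $\psi=\psi(z)$. Letting $\psi$ range over a $k$-dimensional subspace of $C_c^\infty(B)$, we get
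\begin{equation}\label{product}
\limsup_{h\to0}m_k(\Omega,h)\le\mu_1(\omega)\quad\text{for every }k.
\end{equation}
In the opposite direction we have the following result.

\begin{lemma}\label{slice}
Let $\Omega$ be bounded and open. Suppose that $\Omega\cap\{|z|<R\}\subset\omega\times\R^{N-2}$ for some $R>0$, and that every segment of length $\ell$ in $\cl$ lies in $\{z=0\}$. Then
\[
\liminf_{h\to0}m_1(\Omega,h)\ge\min\{\pi^2/\ell^2,\mu_1(\omega)\}.
\]
\end{lemma}

\begin{proof}
Otherwise there is a number $m$ smaller than this minimum such that, along a sequence $h\to0$, we can find $u\in C_c^\infty(\Omega)$ with $\|u\|=1$ and $\|P_hu\|^2\le m$.

We begin by localizing the frequency in $z$. With $g$ now a window on $\R^{N-2}$, put
\[
u_\zeta(x,y,z)=(2\pi h)^{-(N-2)/2}\int g_{\sqrt h}(z'-z)e^{i\zeta\cdot(z-z')/h}u(x,y,z')\,dz'.
\]
By Plancherel's theorem,
\[
\int\|u_\zeta\|^2d\zeta=1,\qquad\int\|P_hu_\zeta\|^2d\zeta\le m,\qquad\int\|(ih\nabla_z+\zeta)u_\zeta\|^2d\zeta=Ch .
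\]
Hence, for some $\zeta=\zeta_h$, the function $v=u_\zeta/\|u_\zeta\|$ satisfies
\[
\|P_hv\|^2+h^{-1/2}\|(ih\nabla_z+\zeta_h)v\|^2\le m+C\sqrt h .
\]
It is supported in $\Omega+(\{0\}\times B_{\sqrt h})$. Since $h\|\nabla v\|$ is bounded, we may assume that $\zeta_h\to\zeta_0$.

Suppose that $\zeta_0\ne0$. By compactness we can fix $\rho$ so small that the direction $\xi$ of any segment of length $\ell$ in $\Omega^{2\rho}$ satisfies $|\xi_z|\le|\zeta_0||\xi|/4$. Apply Lemma~\ref{packet} to $v\in H_0^2(\Omega^\rho)$. On $\G$ we have either $|\xi|\ge2$ or $|\xi_z-\zeta_0|\ge|\zeta_0|/2$. Moreover,
\[
\|(\xi_z-\zeta_0)W\|\le\|(ih\nabla_z+\zeta_0)v\|+Ch/\rho\to0.
\]
So $\|W\|_{L^2(\G)}\to0$, and~\eqref{packeteq} gives $m\ge\pi^2/\ell^2$, which is false. Therefore $\zeta_0=0$, that is, $h\|\nabla_zv\|\to0$.

Take smooth functions of $z$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $|z|\le R/4$ and $\chi_1=0$ for $|z|\ge R/2$. Put $v_j=\chi_jv$. Then $\|P_hv_j-\chi_jP_hv\|\to0$, so that
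\begin{equation}\label{ims}
\|P_hv_1\|^2+\|P_hv_2\|^2\le m+\so(1),\qquad\|v_1\|^2+\|v_2\|^2=1 .
\end{equation}
For a small fixed $\rho$, the closure of $\Omega^\rho\cap\{|z|>R/8\}$ contains no segment of length $\ell$. This open set contains the support of $v_2$, and~\eqref{sandwich} gives
\[
\|P_hv_2\|^2\ge\pi^2\ell^{-2}\|v_2\|^2-\so(1).
\]

The function $v_1$ is supported in $\omega\times\R^{N-2}$. After a Fourier transform in $z$, the operator $P_h$ acts at frequency $\zeta/h$, $|\zeta|<1$, as $\sqrt{1-|\zeta|^2}$ times the planar operator $P_{h'}$, where $h'=h/\sqrt{1-|\zeta|^2}$. As $h\|\nabla_zv_1\|\to0$, the mass of $v_1$ in $|\zeta|>\varepsilon$ tends to zero for each $\varepsilon>0$. Theorem~\ref{planar} then yields
\[
\|P_hv_1\|^2\ge\mu_1(\omega)\|v_1\|^2-\so(1).
\]
The last two estimates contradict~\eqref{ims}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}\,ii]
We construct a complete metric space of smooth domains containing two dense classes with different asymptotics, and apply Baire's theorem.

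\emph{The family of domains.} Consider the polygon
\[
\omega_*=\big\{|x|<1,\ |y|<\tfrac18,\ -|x|<y<\big||x|-\tfrac12\big|\big\}.
\]
A segment in $\overline{\omega_*}$ whose projection contains $[-\frac12,\frac12]$ must lie on the $x$-axis. Thus $L(\omega_*)<L(\overline{\omega_*})=2$, and $\mu_1(\omega_*)>\pi^2/4$ by Theorem~\ref{planar}. Using Lemma~\ref{backflow}, fix $\delta<1/4$ and then $\ell>2-\delta$ such that
\[
\mu(\delta)<\pi^2/\ell^2<\mu_1(\omega_*).
\]

Let $\omega=\{|x|<1,\ g_-<y<g_+\}$ be bounded by the curve~\eqref{curve}, with $F$ multiplied by $(\sin t-\sqrt3/2)^2$. Now $g_+$ vanishes at $\pm\frac12$ as well as at $\pm\tau$, and $\omega\subset\omega_*$ for small $\eta$. Choose a smooth domain $\Omega_0$ with
\[
\omega\times B_\eta\subset\Omega_0\subset\omega\times B_{2\eta}.
\]
One may take $\{\Gamma(x,y)+\psi(|z|)<0\}$, where $\Gamma$ is a smooth defining function of $\omega$, and $\psi$ is smooth, vanishes on $[0,\eta]$, has $\psi'>0$ on $(\eta,\infty)$, and is large at $2\eta$.

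Pick smooth functions $\theta_1,\theta_2$ with values in $[0,1]$ and compact supports in $\{\frac34<|x|<1\}$ and $\{\frac14<|x|<\frac34\}$, respectively, such that $\theta_1(\pm\tau)=\theta_2(\pm\frac12)=1$. Fix $s_0\in(0,\eta]$ with $g_-+s_0\theta_2<0$ on the support of $\theta_2$.

Let $X$ be the set of pairs $(e,f)$ of smooth functions $\overline{B_{2\eta}}\to[0,s_0]$ which vanish to infinite order at $0$. With the $C^\infty$ topology, $X$ is a complete metric space. Let $\Omega_{e,f}$ be the image of $\Omega_0$ under the volume-preserving diffeomorphism
\[
(x,y,z)\mapsto\big(x,\ y-e(z)\theta_1(x)+f(z)\theta_2(x),\ z\big).
\]
Pulling the quotient in~\eqref{mk} back to $\Omega_0$, we see that $m_k(\Omega_{e,f},h)$ is continuous on $X$ for fixed $k$ and $h$. All these domains lie in $\{|x|<1,\ |(y,z)|\le C\eta\}$. We may thus take $\eta$ so small that the $x$-projection of any segment of length $\ell$ in $\overline{\Omega_{e,f}}$ is longer than $2-\delta$, and hence contains $[-\tau,\tau]$.

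\emph{Two dense classes.} Let $X_1$ consist of the pairs with $e>0$ off the origin and $f=0$ near it. Let $X_2$ be defined in the same way with $e$ and $f$ interchanged. Both classes are dense. Indeed, a function vanishing to infinite order at $0$ is the $C^\infty$ limit of its cut-offs away from $0$, and also of its convex combinations with $s_0e^{-1/|z|^2}$.

Let $(e,f)\in X_1$. On a segment of length $\ell$ in $\overline{\Omega_{e,f}}$ we have $y\le-e(z)$ at $x=\pm\tau$, and $y\ge0$ at $x=0$. This forces $e(z)=0$, hence $z=0$, at both points $x=\pm\tau$. So the segment lies in $\{z=0\}$. Also, the sections of $\Omega_{e,f}$ for small $|z|$ are contained in $\omega_*$, if $\eta$ was chosen small enough. By Lemma~\ref{slice},
\[
\liminf_{h\to0}m_1(\Omega_{e,f},h)\ge\pi^2/\ell^2 .
\]

Let $(e,f)\in X_2$. There is a ball $B\subset B_\eta$ on which $e=0$ and $f\ge c>0$. Then $\Omega_{e,f}$ contains $\omega'\times B$, where
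\[
\omega'=\{|x|<1,\ g_-+s_0\theta_2<y<g_++c\,\theta_2\}.
\]
The segment $[-1,1]\times\{0\}$ has the contact sets~\eqref{triple} in $\omega'$. By~\eqref{product},
\[
\limsup_{h\to0}m_k(\Omega_{e,f},h)\le\mu(\delta)\quad\text{for every }k.
\]

\emph{Conclusion.} Fix $\mu(\delta)<m'<m''<\pi^2/\ell^2$. For each $n$, the sets
\[
\{(e,f):m_1(\Omega_{e,f},h)>m''\text{ for some }h<1/n\}
\]
and
\[
\{(e,f):m_n(\Omega_{e,f},h)<m'\text{ for some }h<1/n\}
\]
are open, and they contain $X_1$ and $X_2$, respectively. By Baire's theorem some pair belongs to all of them. For the corresponding domain and every $k$,
\[
\liminf_{h\to0}m_k\le m'<m''\le\limsup_{h\to0}m_k.\qedhere
\]
\end{proof}

\begin{remark}
This construction relies on flat functions. We do not know whether the second term exists for every domain with real-analytic boundary when $N\ge3$.
\end{remark}

\section{Convex domains}\label{sec:convex}

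It remains to prove the last assertion of Theorem~\ref{main}. By~\eqref{mk}, it is a consequence of the following result.

\begin{theorem}\label{convex}
Let $\Omega\subset\R^N$ be a bounded open set of diameter $d$. Then, for small $h$, we have $m_1\ge\pi^2/d^2-Ch$. If $\Omega$ is convex and of class $C^2$, then also $m_k\le\pi^2/d^2+C_kh$ for every $k$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $\kappa=1/h$ and $q(r)=(\kappa^2-r^2)^2/(4\kappa^2)$, so that $P_h^2$ has symbol $q(|\xi|)$. Let $\vartheta>0$ be a maximum point of $t^{1-N}\sin^{2N}t$ on $(0,\infty)$, and let $d'$ be the smallest multiple of $\pi h$ with $d'\ge d+2N\vartheta h$.

Suppose that $w\in C_c^\infty(\R)$ is supported in an interval of length $d'$. Expand it on that interval in the orthogonal basis $e^{irx}$, $r\in\kappa+\pi/d'+(2\pi/d')\mathbb Z$. All these frequencies are at distance at least $\pi/d'$ from both $\kappa$ and $-\kappa$. Hence
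\begin{equation}\label{oned}
\int_\R(q-m_*)|\widehat w|^2\,dr\ge0,\qquad m_*:=q(\kappa-\pi/d')=\frac{\pi^2}{d^2}+\bo(h).
\end{equation}

Put $\varrho(r)=\kappa^{N-1}\sin^{2N}(\vartheta hr)/\sin^{2N}\vartheta$. By the choice of $\vartheta$ we have $\varrho(r)\le|r|^{N-1}$, with equality at $|r|=\kappa$. Where $q(r)<m_*$, the difference $|r|-\kappa$ is bounded, and there $\varrho(r)\ge(1-Ch^2)|r|^{N-1}$. Therefore
\[
(q-m_*+Ch^2)\,|r|^{N-1}\ge(q-m_*)\,\varrho\qquad\text{on }\R.
\]

Let $u\in C_c^\infty(\Omega)$ and let $\theta$ be a unit vector. The function $r\mapsto\widehat u(r\theta)$ is the Fourier transform of $t\mapsto\int_{\{p\cdot\theta=t\}}u$, which is supported in an interval of length $d$. Multiplication by $\sin^N(\vartheta hr)$ lengthens this interval by $2N\vartheta h$. So~\eqref{oned} gives $\int(q-m_*)\varrho\,|\widehat u(r\theta)|^2dr\ge0$. Integrating over $\theta$, we obtain $\|P_hu\|^2\ge(m_*-Ch^2)\|u\|^2$.

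\emph{Upper bound.} Choose coordinates $(x,y)\in\R\times\R^{N-1}$ in which a diameter joins $(0,0)$ to $(d,0)$. It is normal to the boundary at both ends. So there are $A,r>0$ with $2Ar^2<d$ such that $\Omega$ contains the set
\[
\{|y|<r,\ 0<t<1\},\qquad t=\frac{x-A|y|^2}{d-2A|y|^2}.
\]
Let $\chi\in C_c^\infty(B_r)$ equal $1$ near $0$. Let $\gamma$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\phi$ of norm one in a fixed $k$-dimensional subspace of $C_c^\infty(\R^{N-1})$, set $u=e^{ix/h}\sigma\Psi$, where
\[
\sigma=\chi(y)\sin(\pi t)\,\gamma\Big(\frac th\Big)\gamma\Big(\frac{1-t}h\Big),\qquad
\Psi=h^{-\frac{N-1}4}\big(e^{ix\Delta/2}\phi\big)(y/\sqrt h).
\]
Then $u\in C_c^\infty(\Omega)$. Since $i\Psi_x+\frac h2\Delta_y\Psi=0$,
\begin{equation}\label{beam}
e^{-ix/h}P_hu=i\sigma_x\Psi+\tfrac h2\Psi\Delta\sigma+h\nabla\sigma\cdot\nabla\Psi+\tfrac h2\sigma\Psi_{xx}.
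\end{equation}

For $0\le x\le d$ and every $j$, the functions $\Psi$, $\Psi_x$, $\Psi_{xx}$ and $\sqrt h\,\nabla_y\Psi$ are bounded by $C_jh^{-(N-1)/4}(1+|y|/\sqrt h)^{-j}$. Also, $|\sigma_x|\le C$ and $|\nabla_y\sigma|\le C|y|$. The last two terms in~\eqref{beam} are thus $\bo(h)$ in $L^2$.

Let $Z$ be the part of $\{|y|<r,\ 0<t<1\}$ where $\min\{t,1-t\}\le2h$. Then $\int_Z|\Psi|^2=\bo(h)$, while $\Delta\sigma$ is $\bo(1/h)$ on $Z$ and $\bo(1)$ elsewhere. It follows that $\|P_hu\|^2=\|\sigma_x\Psi\|^2+\bo(h)$.

Finally, for each $y$ and all $x\in(0,d)$ outside a set of measure $\bo(h+|y|^2)$,
\[
\sigma=\sin(\pi x/d)+\bo(|y|^2),\qquad\sigma_x=(\pi/d)\cos(\pi x/d)+\bo(|y|^2).
\]
Since $\int|\Psi|^2dy=1$ for each $x$, the decay of $\Psi$ gives $\|u\|^2=d/2+\bo(h)$ and $\|P_hu\|^2=\pi^2/(2d)+\bo(h)$, uniformly in $\phi$. The bound follows from~\eqref{mk}.
\end{proof}

\begin{remark}\label{sharp}
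The remainder $\bo(\sqrt\alpha)$ is attained by the unit ball of $\R^3$. If $0<a<b$ and $a\cot a=b\cot b$, then $(\sin b\,\sin ar-\sin a\,\sin br)/r$ is a radial eigenfunction with $\alpha=a^2+b^2$ and $\lambda=-a^2b^2$. This is an instance of the Robin representation in~\cite{abf}. For $a=n\pi-\pi/4$ there is a solution $b=a+\pi-\pi/(2a)+\bo(a^{-2})$. Along the corresponding values of $\alpha$,
\[
\lambda_1+\frac{\alpha^2}4\le\frac{(b-a)^2\big(2\alpha-(b-a)^2\big)}4=\frac{\pi^2\alpha}2-\pi^2\sqrt{\frac\alpha2}+\bo(1).
\]
In particular, the expansion with a constant third term in Theorem~1.2 of the arXiv version of~\cite{abf} does not hold for unrestricted $\alpha\to+\infty$. It is computed there along values of $\alpha$ which are sums of two Dirichlet eigenvalues. We have not used that expansion.
\end{remark}

\end{document}
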